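\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\title{Partial regularity at every time for parabolic systems with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K40, 46E30}
\keywords{Parabolic systems, Orlicz growth, partial regularity, singular set}

\begin{abstract}
We consider weak solutions of nondegenerate systems $u_t-\dive a(Du)=0$ in $n$ space dimensions. We show that $Du$ is H\"older continuous off a closed null set $\Sigma$, with no upper bound on the growth of $a$. Under Orlicz growth, $\Sigma$ has parabolic dimension at most $n$ and all its time slices are null. Our main result is that \emph{every} time slice has Hausdorff dimension at most $n-2-\delta$. This holds for locally bounded solutions, for time-independent boundary values, and for all weak solutions in a range of exponents that contains every power growth $p>\frac{2n}{n+2}$ when $n\le5$.
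\end{abstract}
\maketitle

\section{Introduction}

This paper estimates the singular set, at each fixed time, of solutions to parabolic systems with general growth. Let $\Omega\subset\R^n$ be open and bounded, $n\ge2$, $N\ge1$, and let $u:\Omega_T=\Omega\times(-T,0)\to\R^N$ solve
\begin{equation}\label{P}
u_t-\dive a(Du)=0,\qquad a\in C^1(\R^{Nn};\R^{Nn}).
\end{equation}
The model is $a(\xi)=\ph'(1+|\xi|)\xi/(1+|\xi|)$ for an $N$-function $\ph$. We do not assume such a radial structure, so singularities can occur. Let $\Sigma\subset\Omega_T$ be the relatively closed set of points having no neighborhood on which $Du$ is continuous, and put $\Sigma(t)=\{x:(x,t)\in\Sigma\}$.

Partial regularity, that is $|\Sigma|=0$, was obtained through $\mathcal A$-caloric approximation by Duzaar and Mingione \cite{DM} for quadratic growth, by Duzaar, Mingione and Steffen \cite{DMS} for growth $p\ge2$, and by Scheven \cite{S1} for $\frac{2n}{n+2}<p<2$. Degenerate systems are treated in \cite{BDM}. Foss, Isernia, Leone and Verde \cite{FILV} proved partial regularity under doubling Orlicz growth, and Ok, Scilla and Stroffolini \cite{OSS} covered the degenerate Orlicz case. For power growth, the parabolic Hausdorff dimension of $\Sigma$ is estimated in \cite{DM,DMS,S2}. Those estimates concern $\Sigma$ as a subset of space-time and say little about a given slice $\Sigma(t)$.

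Information at every time comes from $u_t$. For quadratic growth, Ne\v cas and \v Sver\'ak \cite{NS} bounded $u_t$ locally in $L^\infty(L^{2+\delta})$ and then read \eqref{P} as an elliptic system on each slice. For boundary value problems with $p\ge2$ and regular data, the bound in $L^\infty(L^2)$ is classical; see \cite{BF}. It is hard to localize, because a cutoff produces the term $\ph''(1+|Du|)|u_t|^2$. Burczak and Kaplick\'y \cite{BK2}, working with the symmetric gradient, proved the local bound for $2\le p<2+2/\sqrt{n+1}$. They also explain that the parabolic embedding method stops near $p=2+4/n$. Subquadratic growth causes a different problem: the elliptic estimate for second derivatives requires a bound on $\ph''(1+|Du|)^{-1/2}u_t$, not just on $u_t$.

We work with two sets of hypotheses.

\begin{assumption}\label{A1}
There are $p\in(\frac{2n}{n+2},2]$ and $L_0\ge1$ such that
\begin{itemize}
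\item[$(g_1)$] $Da(\xi)(\eta,\eta)>0$ for all $\xi$ and all $\eta\ne0$;
\item[$(g_2)$] $|\xi|^p+|a(\xi)||\xi|\le L_0\,a(\xi)\cdot\xi$ whenever $|\xi|\ge L_0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{A2}
There are an $N$-function $\ph\in C^1([0,\infty))\cap C^2((0,\infty))$ and constants $\frac{2n}{n+2}<p_0\le p_1<\infty$, $0<\nu\le L$, such that for all $s>0$ and $\xi,\eta\in\R^{Nn}$
\[
p_0-1\le\frac{s\ph''(s)}{\ph'(s)}\le p_1-1,\qquad
Da(\xi)(\eta,\eta)\ge\nu\ph''(1+|\xi|)|\eta|^2,\qquad |Da(\xi)|\le L\ph''(1+|\xi|).
\]
In this case we set $p=\min\{p_0,2\}$ and $P=\max\{p_1,2\}$.
\end{assumption}

Assumption \ref{A2} is the hypothesis of \cite{FILV} without the uniform continuity condition on $Da$, and it implies Assumption \ref{A1}. A weak solution is a distributional solution $u\in C^0(-T,0;L^2(\Omega))\cap L^1(-T,0;W^{1,1}(\Omega))$ with $a(Du)\cdot Du\in L^1(\Omega_T)$. Under Assumption \ref{A2} the last condition means $\ph(|Du|)\in L^1(\Omega_T)$, as in \cite{FILV}.

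Our first theorem removes the upper growth bound from \cite[Theorem 1.1]{FILV}.

\begin{thm}\label{T1}
Let $u$ be a weak solution under Assumption \ref{A1}. Then $|\Sigma|=0$, and $Du\in C^{\alpha,\alpha/2}_\loc(\Omega_T\setminus\Sigma)$ for every $\alpha\in(0,1)$.
\end{thm}

This applies, for example, to $a=D(\Psi\circ F)$, where $F\in C^2$ is uniformly convex with bounded Hessian and $\Psi\in C^2$ is convex with $\Psi'>0$. The growth of $\Psi$ may be exponential or faster.

The main theorem concerns the size of $\Sigma$. We write $\dim$ and $\dim_{\mathcal P}$ for the Euclidean and parabolic Hausdorff dimensions. A negative bound on the dimension means that the set is empty.

\begin{thm}\label{T2}
Let $u$ be a weak solution under Assumption \ref{A2}.

\textup{(a)} We have $\dim_{\mathcal P}\Sigma\le n$, and $\Sigma(t)$ is Lebesgue null in $\R^n$ for every $t\in(-T,0)$.

\textup{(b)} There is $\delta=\delta(n,N,p_0,p_1,L/\nu)>0$ such that $u_t\in L^\infty_\loc(-T,0;L^{2+\delta}_\loc(\Omega))$ and
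\[
\dim\Sigma(t)\le n-2-\delta\qquad\text{for every }t\in(-T,0),
\]
provided that at least one of the following holds:
\begin{itemize}
\item[(i)] $u$ is locally bounded;
\item[(ii)] $\Omega$ is Lipschitz and the trace of $u(\cdot,t)$ on $\partial\Omega$ does not depend on $t$;
\item[(iii)] $(n-2)P<np$;
\item[(iv)] $p_0\ge n-2$ and $p_0>n/2$.
\end{itemize}
\end{thm}

Conditions (i) and (ii) put no restriction on the dimension or on the exponents, while (iii) and (iv) put none on the solution. Checking the last two gives the following.

\begin{cor}
Under Assumption \ref{A2}, the conclusion of \textup{(b)} holds for every weak solution if $p_1\le2$, if $n=3$ and $p_0>3/2$, or if $n\le5$ and $p_0=p_1$. If $n=2$, then $\Sigma$ is always empty.
\end{cor}

The bound in (b) cannot be lowered below $n-3$. Indeed, the Lipschitz stationary solution of \v Sver\'ak and Yan \cite{SY} in $\R^3$, extended constantly in the other variables, has $\dim\Sigma(t)=n-3$ for all $t$. We do not know whether (b) holds without any of (i)--(iv). For power growth, the only case left open is that of unbounded local solutions with $n\ge6$ and $\frac{2n}{n-2}\le p_0<n-2$. Part (a) is the Orlicz counterpart of the dimension estimates cited above.

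Theorem \ref{T1} is proved by blow-up, in the tradition of \cite{GG}. As in \cite{FILV}, spatial mollification supplies the compactness. Inequality \eqref{Y} below replaces the doubling property. For Theorem \ref{T2}(b) we follow the plan of \cite{NS}, with two additions. First, we localize the estimate for $u_t$ by differentiating $(K+|u|^2)|u_t|^q$ in time. This is an integral form of Bernstein's method, and it produces a term that absorbs the cutoff error. Second, on each slice we run an excess iteration that is stopped where the gradient becomes large. It replaces the second derivative estimate and needs only $u_t\in L^q$.

Section \ref{prel} collects preliminaries. Sections \ref{cacc} and \ref{decay} establish a regularity criterion. Section \ref{space} treats second spatial derivatives, Section \ref{ell} the elliptic systems on the slices, and Section \ref{time} the time derivative. The two theorems are proved in Section \ref{final}.

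\section{Notation and Preliminary Results}\label{prel}

We write $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$ and omit the center when it is the origin. Cylinders are always compactly contained in $\Omega_T$. The map $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$ preserves \eqref{P}, so we normalize cylinders freely. By $v^\sigma$ we denote the standard mollification of radius $\sigma$ in $x$, and by $v_\sigma$ the one in $(x,t)$. The constants $c,C$ and the exponents $\beta>0$, $\vartheta\in(0,1)$ may change from line to line.

The words ``by iteration'' refer to \cite[Lemma 6.1]{Giu}, combined with Young's inequality where needed. That lemma says that if $Y\ge0$ is bounded and $Y(\rho)\le\frac12Y(R)+A(R-\rho)^{-\beta}$ for $r\le\rho<R\le r'$, then $Y(r)\le C(\beta)A(r'-r)^{-\beta}$.

\subsection{Monotone vector fields}
Put $b_\xi(\zeta)=a(\xi+\zeta)-a(\xi)$ and $e_\xi(\zeta)=b_\xi(\zeta)\cdot\zeta$.

\begin{lem}
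Under Assumption \ref{A1}, for each $M$ there is $C=C(a,M)$ such that, for $|\xi|\le M$ and all $\zeta,\zeta'$,
\begin{equation}\label{Y}
\min\{|\zeta|^2,|\zeta|^p\}\le Ce_\xi(\zeta),\qquad |b_\xi(\zeta)||\zeta'|\le C\big(e_\xi(\zeta)+e_\xi(\zeta')\big).
\end{equation}
\end{lem}

\begin{proof}
For $\zeta$ in a bounded set, $(g_1)$ gives $|b_\xi(\zeta)|\sim|\zeta|$ and $e_\xi(\zeta)\sim|\zeta|^2$. Since $p>1$, condition $(g_2)$ gives $|a(\eta)|\to\infty$ as $|\eta|\to\infty$. Hence there is $K\ge2(M+L_0)$ such that, for $|\zeta|\ge K$,
\[
|b_\xi(\zeta)|\sim|a(\xi+\zeta)|,\qquad e_\xi(\zeta)\sim|a(\xi+\zeta)||\zeta|\ge c|\zeta|^p .
\]
This proves the first inequality, and also $|b_\xi(\zeta)||\zeta|\le Ce_\xi(\zeta)$. It remains to find $C_1$ such that $|b_\xi(\zeta)|\le C|b_\xi(\zeta')|$ whenever $|\zeta'|\ge C_1|\zeta|$. This is clear for $|\zeta|\le K$. For $|\zeta|>K$ it follows once we find $C_0$ with
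\begin{equation}\label{rad}
|a(\eta)|\le C_0|a(\eta')|\qquad\text{for }|\eta|\ge L_0,\ |\eta'|\ge C_0|\eta| .
\end{equation}
Let $d$ be a unit vector within distance $1/(2L_0)$ of $\eta/|\eta|$. Monotonicity and $(g_2)$ give
\[
|a(\eta+sd)|\ge a(\eta+sd)\cdot d\ge a(\eta)\cdot d\ge|a(\eta)|/(2L_0)\qquad(s\ge0).
\]
A step with $s=|\eta|$ multiplies the length of $\eta$ by a factor in $[1,2]$, and can turn it in any direction by any angle up to $c/L_0$. A bounded number of such steps reaches the ray through $\eta'$, and one radial step then reaches $\eta'$. This proves \eqref{rad}.
\end{proof}

For $v\in W^{1,1}$ and $|\xi|\le M$, write $b=b_\xi(Dv)$ and $e=e_\xi(Dv)$. Then $|b|\le C(e^{1/2}+e)$. Since $|v-v^\sigma|\le\sigma\int_0^1|Dv|^{s\sigma}ds$, where the superscript denotes mollification, \eqref{Y} gives
\begin{equation}\label{moll}
|b(x)||(v-v^\sigma)(y)|\le C\sigma\Big(e(x)+\int_0^1e^{s\sigma}(y)\,ds\Big),\qquad
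\int_{B_\rho}|b||v-v^\sigma|\,dx\le C\sigma\int_{B_{\rho+\sigma}}e\,dx .
\end{equation}

\subsection{$N$-functions}
Under Assumption \ref{A2} we may suppose that $a(0)=0$ and, after rescaling time, that $\ph(1)=\nu=1$. By the \emph{data} we mean $n,N,p_0,p_1,L/\nu$. Set
\[
\mu(s)=\frac{\ph(1+s)}{(1+s)^2},\qquad G(s)=\frac{\ph(s)}s,\qquad V(\xi)=\sqrt{\frac{\ph'(1+|\xi|)}{1+|\xi|}}\,\xi,\qquad V_u=V(Du).
\]
We recall some facts from \cite{DE} and \cite[Section 2]{FILV}; the constants depend only on the data. For $s\ge1$ we have $s^{p_0}\ph(t)\le\ph(st)\le s^{p_1}\ph(t)$. The map $V$ is a $C^1$ diffeomorphism of $\R^{Nn}$, and
\begin{equation}\label{mono}
\begin{gathered}
(a(\xi)-a(\eta))\cdot(\xi-\eta)\sim\mu(|\xi|+|\eta|)|\xi-\eta|^2\sim|V(\xi)-V(\eta)|^2,\\
|a(\xi)-a(\eta)|\le C\mu(|\xi|+|\eta|)|\xi-\eta|,\qquad 1+|V(\xi)|^2\sim\ph(1+|\xi|).
\end{gathered}
\end{equation}
In particular,
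\begin{equation}\label{mu}
\mu(|\xi|)\le C(1+|V(\xi)|)^{2-4/P},\qquad \mu(|\xi|)^{-1}\le(1+|\xi|)^{2-p}\le C(1+|V(\xi)|)^{4/p-2}.
\end{equation}
The shifted $N$-function $\ph_{1+|\zeta|}(s)$ is convex and comparable to $\mu(|\zeta|+s)s^2$. Young's inequality for it, together with the change of shift \cite[Lemma 2.3]{FILV}, gives for $\kappa>0$ and $s\ge0$
\begin{equation}\label{young}
|a(\xi)-a(\eta)|s\le\kappa\big(|V(\xi)-V(\eta)|^2+|V(\xi)-V(\zeta)|^2\big)+C_\kappa\,\mu(|\zeta|+s)s^2 .
\end{equation}
Finally, if $\bar\xi$ is an average of $Du$ over a set $E$ with a weight bounded by $C/|E|$, then
\begin{equation}\label{mean}
\fint_E|V_u-V(\bar\xi)|^2\le C\fint_E|V_u-(V_u)_E|^2 .
\end{equation}
To see this, choose $\zeta$ with $V(\zeta)=(V_u)_E$ and apply Jensen's inequality to $\ph_{1+|\zeta|}$.

\subsection{The chain rule}
Suppose that $W_t=\dive J$ in a cylinder, and let $\chi$ be smooth and vanish near its parabolic boundary. We shall use the identity
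\begin{equation}\label{chain}
\int\chi\Gamma(W)\,dx\Big|_{t}+\int^t\!\!\!\int\chi\,J\cdot D[\Gamma'(W)]
=\int^t\!\!\!\int\Big(\chi_t\Gamma(W)-J\cdot(\Gamma'(W)\otimes D\chi)\Big)
\end{equation}
in two situations. In both it follows by multiplying the mollified system by $\chi\Gamma'(W_\sigma)$ and letting $\sigma\to0$.

Under Assumption \ref{A1} we take $W=v=u-\ell$ with $\ell=\ell(x)$ affine, $\xi=D\ell$, $J=b$ and $\Gamma(v)=|v|^2/2$. By \eqref{Y}, $|b_\sigma||Dv_\sigma|\le Ce_\sigma$. For fixed $\sigma_0$ the function $v^{\sigma_0}$ is locally bounded. Thus \eqref{moll} gives $|b(z)||v(z')|\le F(z)+F(z')$ for some $F\in L^1_\loc$, and so $|b_\sigma||v_\sigma|\le2F_\sigma$. The generalized dominated convergence theorem now applies.

Under Assumption \ref{A2} the components of $W$ are linear combinations of translates of $u$, and $\Gamma\in C^2$ has bounded Hessian on the convex hull of the range of $W$. Here $W,DW\in L^\ph_\loc$ and $J\in L^{\ph^*}_\loc$, and mollifications converge in these spaces. If $W(\cdot,t)\in W_0^{1,\ph}(\Omega)$ and $\Gamma'(0)=0$, we can mollify in time only and take $\chi=\chi(t)$ on all of $\Omega$.

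\section{Caccioppoli inequalities}\label{cacc}

In this section and the next, Assumption \ref{A1} holds and the constants depend on $a$ and $M$. For $\ell$ affine and $\xi\in\R^{Nn}$, define
\[
S(z_0,r,\ell)=\sup_{t_0-r^2<t<t_0}\fint_{B_r(x_0)}\Big|\frac{u-\ell}r\Big|^2dx,\qquad
H(z_0,r,\xi)=\fint_{Q_r(z_0)}e_\xi(Du-\xi)\,dz .
\]
The excess is $\Phi(z_0,r,\ell)=S(z_0,r,\ell)+H(z_0,r,D\ell)$. For $v=u-\ell$, $\frac12\le\rho<R\le1$ and $\rho'=(\rho+R)/2$, identity \eqref{chain} yields
\begin{equation}\label{C}
\sup_{-\rho^2<t<0}\int_{B_\rho}|v|^2dx+\int_{Q_\rho}e\,dz\le\frac C{R-\rho}\int_{Q_{\rho'}}\big(|b||v|+|v|^2\big)dz .
\end{equation}
The next two lemmas show that each part of the excess controls the other.

\begin{lem}\label{HS}
If $|\xi|\le M$ and $H(z_0,r,\xi)\le1$, there is an affine $\ell$ with $D\ell=\xi$ and $S(z_0,r/2,\ell)\le CH(z_0,r,\xi)$.
\end{lem}

\begin{proof}
Let $z_0=0$, $r=1$ and $H=H(0,1,\xi)$. By \eqref{Y}, $\|Dv\|_{L^p(Q_1)}+\|b\|_{L^1(Q_1)}\le CH^{1/2}$. With $\sigma=1/4$ we have, in $Q_{3/4}$,
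\[
|\partial_tv^\sigma|\le C\int_{B_1}|b|\,dx,\qquad|Dv^\sigma|\le C\int_{B_1}|Dv|\,dx .
\]
So the constant term of $\ell$ can be chosen such that $|v^\sigma|\le CH^{1/2}$ there. It follows that $\|v\|_{L^p(Q_{3/4})}\le CH^{1/2}$ and, by \eqref{moll}, that $\int_{Q_{3/4}}|b||v|\le CH$. Let $Y(R)=\sup_{-R^2<t<0}\int_{B_R}|v|^2$. Since $W^{1,p}\subset L^2$, for $R\le3/4$ we have
\[
\int_{Q_R}|v|^2\le Y(R)^{1-p/2}\int_{-R^2}^0\|v\|_{L^2(B_{3/4})}^p\,dt\le CY(R)^{1-p/2}H^{p/2}.
\]
Thus \eqref{C} gives $Y(\rho)\le\frac12Y(R)+C(R-\rho)^{-2/p}H$, and we conclude by iteration.
\end{proof}

\begin{lem}\label{SH}
Let Assumption \ref{A2} hold, and let $|\xi|\le M$, $A\ge1$ and $v\in W^{1,\ph}(B_R)$. Then
\begin{equation}\label{abs}
\frac A{R-\rho}\int_{B_{\rho'}}|b||v|\,dx\le\frac12\int_{B_R}e\,dx+\frac{C_A}{(R-\rho)^\beta}\Big(\|v\|_{L^2(B_R)}^2+\|v\|_{L^2(B_R)}^P\Big).
\end{equation}
Consequently, $H(z_0,r/2,D\ell)\le CS(z_0,r,\ell)$ whenever $|D\ell|\le M$ and $S(z_0,r,\ell)\le1$.
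\end{lem}

\begin{proof}
Write $v=(v-v^\sigma)+v^\sigma$ with $\sigma=c(R-\rho)/A$. By \eqref{moll}, the first part contributes at most $\frac14\int_{B_R}e$ if $c$ is small. For the second, $|v^\sigma|\le C\sigma^{-n/2}\|v\|_{L^2(B_R)}$. Moreover $|b|\le C(e^{1/2}+e^{1-1/P})$, because $e_\xi(\zeta)\le C|\zeta|^P$ for $|\zeta|\ge1$. H\"older's and Young's inequalities give \eqref{abs}. For the last claim, integrate \eqref{abs} in time, insert it in \eqref{C} and iterate.
\end{proof}

\section{Decay Estimates}\label{decay}

\begin{lem}\label{dec}
Given $M$ and $\alpha\in(0,1)$, there are $\ep,\theta\in(0,1)$ and $C$ with the following property. If $|D\ell|\le M$ and $\Phi(z_0,r,\ell)\le\ep$, then some affine $\ell'$ satisfies
\[
\Phi(z_0,\theta r,\ell')\le\theta^{2\alpha}\Phi(z_0,r,\ell),\qquad|D\ell'-D\ell|\le C\Phi(z_0,r,\ell)^{1/2}.
\]
\end{lem}

\begin{proof}
The numbers $\theta\le1/4$ and $C$ are fixed at the end. If no $\ep$ works, there are counterexamples $u_k,\ell_k$ on $Q_1$ with excess $\ep_k^2\to0$, $\ep_k>0$, and $\xi_k=D\ell_k\to\xi$. Put
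\[
v_k=\frac{u_k-\ell_k}{\ep_k},\qquad b_k=\frac{b_{\xi_k}(\ep_kDv_k)}{\ep_k},\qquad\mathcal A=Da(\xi).
\]
Then $\partial_tv_k=\dive b_k$ and $\int_{Q_1}b_k\cdot Dv_k\le C$. By \eqref{Y}, $v_k$ is bounded in $L^\infty(L^2)\cap L^p(W^{1,p})$.

Fix $\gamma>0$. Where $\ep_k|Dv_k|>\gamma$, \eqref{Y} gives $|b_k|+|Dv_k|\le C_\gamma\ep_k\,b_k\cdot Dv_k$. Elsewhere $|b_k-\mathcal ADv_k|\le(o_\gamma(1)+o_k(1))|Dv_k|$, since $a\in C^1$. Hence $b_k-\mathcal ADv_k\to0$ in $L^1(Q_1)$, and in particular the $b_k$ are equi-integrable.

The embedding $W^{1,p}(B_1)\subset L^2(B_1)$ is compact, and $\partial_tv_k$ is bounded in $L^1(W^{-n-1,2})$. By \cite[Corollary 4]{Simon}, a subsequence converges to some $v$ in $L^p(L^2)$, and therefore in $L^2(Q_1)$. Also $b_k\rightharpoonup\mathcal ADv$ in $L^1(Q_1)$. The limit solves $v_t=\dive\mathcal ADv$, so it is smooth, and its derivatives in $Q_{1/2}$ are bounded in terms of $a$ and $M$. Thus $\ell(x)=v(0)+Dv(0)x$ satisfies
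\begin{equation}\label{taylor}
|D\ell|\le C,\qquad|v-\ell|+\theta|Dv-D\ell|\le C\theta^2\quad\text{in }Q_{2\theta}.
\end{equation}

We claim that $\int_{Q_{1/2}}|b_k||v_k-v|\to0$. Split
\[
v_k-v=(v_k-v_k^\sigma)+(v_k^\sigma-v^\sigma)+(v^\sigma-v).
\]
The first term contributes at most $C\sigma$ by \eqref{moll}, and so does the third because $v$ is smooth. For fixed $\sigma$ the second term is uniformly bounded and tends to zero in measure, so its contribution vanishes by equi-integrability. The claim follows.

Let $\ell_k'=\ell_k+\ep_k\ell$ and $b_k'=(a(Du_k)-a(D\ell_k'))/\ep_k$. Then $b_k'-b_k\to-\mathcal AD\ell$. Apply \eqref{chain} to $u_k-\ell_k'$, with $\chi$ a cutoff between $Q_\theta$ and $Q_{2\theta}$, and divide by $\ep_k^2$. The right-hand side is
\[
\int^t\!\!\!\int\Big(\tfrac12\chi_t|v_k-\ell|^2-b_k'\cdot((v_k-\ell)\otimes D\chi)\Big).
\]
By the claim and equi-integrability, it converges uniformly in $t$ to the same expression with $v$ and $\mathcal A(Dv-D\ell)$ in place of $v_k$ and $b_k'$. By \eqref{taylor}, the limit is at most $C\theta^{n+4}$. Thus the excess of $u_k$ on $Q_\theta$ with respect to $\ell_k'$ is at most $(C_*\theta^2+o(1))\ep_k^2$, with $C_*$ independent of $\theta$. We reach a contradiction by taking $C_*\theta^2<\theta^{2\alpha}$ and $C$ as in \eqref{taylor}.
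\end{proof}

\begin{thm}\label{crit}
Let $r_j\to0$, and let $\ell_j$ be affine maps with bounded gradients. Suppose that $H(z_0,r_j,D\ell_j)\to0$, or that Assumption \ref{A2} holds and $S(z_0,r_j,\ell_j)\to0$. Then, for each $\alpha<1$, $Du$ is of class $C^{\alpha,\alpha/2}$ near $z_0$.
\end{thm}

\begin{proof}
Let $M$ bound the gradients, and take $\ep,\theta,C$ from Lemma \ref{dec} for $M+1$. Choose $\ep_0\le\ep$ with $C\ep_0^{1/2}\le1-\theta^\alpha$. By Lemma \ref{HS} or Lemma \ref{SH}, we have $\Phi(z_0,r,\ell)<\ep_0$ for some $r$ and some $\ell$ with $|D\ell|\le M$. By continuity, the same holds at all $z$ near $z_0$. Induction gives affine maps $\ell_{z,k}$ with $|D\ell_{z,k}|\le M+1$ and $\Phi(z,\theta^kr,\ell_{z,k})\le\theta^{2\alpha k}\ep_0$. By \eqref{Y},
\[
\fint_{Q_{\theta^kr}(z)}|Du-D\ell_{z,k}|\le C\theta^{\alpha k},
\]
and Campanato's characterization of H\"older continuity applies.
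\end{proof}

\section{Spatial differentiability}\label{space}

Assumption \ref{A2} is in force in Sections \ref{space}--\ref{time}. We begin with an interpolation inequality. On a cylinder with Lipschitz base, let $\lambda\ge1$ be a function with $\ph(\lambda)\in L^1$, and put
\[
\omega=\frac{\ph(\lambda)}{\lambda^2},\qquad[g]^2=\sup_t\int|g|^2dx+\iint\omega|Dg|^2,\qquad m=\frac{p(n+2)}n>2 .
\]
Since $\omega^{-1}\le\lambda^{2-p}$ and $\lambda^p\le\ph(\lambda)$, H\"older's inequality and the parabolic Sobolev inequality give
\begin{equation}\label{int}
\|Dg\|_{L^p}+\|g\|_{L^m}\le C[g],\qquad\|g\|_{L^2}\le C[g]^{1-\vartheta}\|g\|_{L^1}^\vartheta .
\end{equation}
Here $C$ depends also on $\iint\ph(\lambda)$ and on the cylinder.

The following estimate uses the change of shift as in \cite{DE}; compare \cite{BK1}.

\begin{thm}\label{second}
We have $\sup_{-1<t<0}\int_{B_1}|Du|^2dx+\int_{Q_1}|DV_u|^2dz\le C$, where $C$ depends only on the data and on $\int_{Q_2}\ph(1+|Du|)$.
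\end{thm}

\begin{proof}
Write $\tau_yg=g(\cdot+y)-g$ for $|y|\le h\le1/2$. Then $|\tau_yu|\le h\int_0^1|Du(x+sy)|\,ds$. We use \eqref{young} with $\xi=Du(x)$, $\eta=Du(x+y)$ and $\zeta=Du(x+sy)$. For $A\ge1$ it gives
\begin{equation}\label{shift}
A|\tau_ya(Du)||\tau_yu|\le\int_0^1\Big(\kappa|\tau_yV_u|^2+\kappa|\tau_{sy}V_u|^2+C_\kappa A^Ph^2\ph(1+|Du(x+sy)|)\Big)ds .
\end{equation}
For $1\le\rho<R\le3/2$, consider the finite quantity
\[
Y(\rho)=h^{-2}\sup_{|y|\le h}\Big(\sup_{-\rho^2<t<0}\int_{B_\rho}|\tau_yu|^2dx+\int_{Q_\rho}|\tau_yV_u|^2dz\Big).
\]
We have $\|\tau_yu/h\|_{L^1(Q_R)}\le C$. Hence \eqref{int}, with $\lambda=1+|Du|+|Du(\cdot+y)|$, gives $\|\tau_yu/h\|_{L^2(Q_R)}^2\le CY(R)^{1-\vartheta}$. Now apply \eqref{chain} to $W=\tau_yu$ with $\Gamma(W)=|W|^2/2$, and use \eqref{shift} with $A=C/(R-\rho)$. For small $\kappa$ we find
\[
Y(\rho)\le\tfrac14Y(R)+C(R-\rho)^{-P}(1+Y(R))^{1-\vartheta}.
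\]
By iteration, $Y(1)\le C$ independently of $h$.
\end{proof}

By \eqref{mono}, \eqref{mu} and the chain rule, $Du$ and $a(Du)$ have locally integrable spatial derivatives. They satisfy
\begin{equation}\label{ut}
|D^2u|\le C\mu(|Du|)^{-1/2}|DV_u|,\qquad|u_t|+|D[a(Du)]|\le C\mu(|Du|)^{1/2}|DV_u| .
\end{equation}

For stationary solutions we need the oscillation of $V_v$ on the right-hand side. Estimates of this type appear in \cite{DK}. The proof below requires no monotonicity of $\ph''$.

\begin{thm}\label{hom}
There is $q_1\in(2,3)$, depending only on the data, such that every $v\in W^{1,\ph}(B_r)$ with $\dive a(Dv)=0$ satisfies
\[
\Big(\fint_{B_{r/2}}|DV_v|^{q_1}\Big)^{1/q_1}\le\frac Cr\Big(\fint_{B_r}|V_v-(V_v)_{B_r}|^2\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{second}, $V_v\in W^{1,2}_\loc$. Fix $\xi$, with columns $\xi_i$, and a cutoff $\chi$ between $B_{3r/4}$ and $B_r$. Let $\Delta$ be the difference quotient in the direction $x_i$. Test the system for $\Delta v$ with $\chi^2(\Delta v-\xi_i)$. By \eqref{shift}, the products $|\Delta a(Dv)||\Delta v|$ are equi-integrable, so in the limit
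\[
c\int\chi^2|D_iV_v|^2\le-\int D_i[a(Dv)]\cdot\big((D_iv-\xi_i)\otimes D\chi^2\big).
\]
Put $\tilde a(\zeta)=\psi(|\zeta|/|\xi|)a(\zeta)$, where $\psi$ is smooth, equals $1$ on $[0,\frac14]$ and vanishes on $[\frac12,\infty)$. If $\xi=0$, put $\tilde a=0$. Then $|D\tilde a(\zeta)|\le C\mu(|\zeta|)$. After an integration by parts, the last integral equals
\[
\int\Big\{D_i[a(Dv)]\cdot\big((D_iv-\xi_i)\otimes D\chi^2\big)+D_i[\tilde a(Dv)]\cdot(\xi_i\otimes D\chi^2)\Big\}
+\int\tilde a(Dv)\cdot(\xi_i\otimes DD_i\chi^2).
\]

The expression in braces is at most $C|DV_v||V_v-V(\xi)||D\chi^2|$. Indeed, where $|Dv|\ge|\xi|/4$ we have $\mu(|Dv|)\sim\mu(|Dv|+|\xi|)$, and $|\xi|\le2|Dv-\xi|$ on the support of $\tilde a(Dv)$. So \eqref{mono} and \eqref{ut} give the bound there. Where $|Dv|<|\xi|/4$ the terms containing $\xi_i$ cancel, and $\mu(|Dv|)^{1/2}|Dv|\le C|V(\xi)|\le C|V_v-V(\xi)|$. Similarly, $|\tilde a(Dv)||\xi|\le C|V_v-V(\xi)|^2$. Absorbing the term with $DV_v$, we obtain
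\[
\int_{B_{3r/4}}|DV_v|^2\le Cr^{-2}\int_{B_r}|V_v-V(\xi)|^2 .
\]
This holds on every smaller ball as well, and $V(\xi)$ may be chosen to be the mean of $V_v$. The Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter 6]{Giu} finish the proof.
\end{proof}

\section{Elliptic systems on time slices}\label{ell}

In this section, except in Lemma \ref{slice}, $u\in W^{1,\ph}$ depends only on $x$ and solves
\begin{equation}\label{E}
\dive a(Du)=f,\qquad f\in L^2 .
\end{equation}
Given a ball $B=B_r(x)$, let $v\in u+W_0^{1,\ph}(B)$ solve $\dive a(Dv)=0$. It exists by the theory of monotone operators. Put $F(x,r)=r(\fint_B|f|^2)^{1/2}$. Testing both systems with $u-v$ and using $W_0^{1,p}\subset L^2$, we get
\begin{equation}\label{comp}
\fint_B\ph(1+|Dv|)\le C\fint_B\ph(1+|Du|),\qquad
\fint_B|V_u-V_v|^2\le CF(x,r)\Big(\fint_B|Du-Dv|^p\Big)^{1/p}.
\end{equation}

\begin{thm}\label{leb}
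Let $u$ solve \eqref{E} in $B_1$ with $f\in L^q(B_1)$, $2\le q\le q_1$. For all $x\in B_{1/2}$ outside a set of dimension at most $n-q$, there is $\xi$ such that $\fint_{B_r(x)}|V_u-V(\xi)|^2\to0$ as $r\to0$.
\end{thm}

\begin{proof}
Set
\[
E(x,r)^2=\fint_{B_r(x)}|V_u-(V_u)_{B_r(x)}|^2,\qquad A(x,r)^2=1+\fint_{B_r(x)}|V_u|^2,\qquad\gamma=\frac2p-1<1 .
\]
By \eqref{mono} and \eqref{mu}, $|Du-Dv|\le C|V_u-V_v|(1+|V_u|+|V_v|)^\gamma$. Since $\frac1p=\frac12+\frac\gamma2$, H\"older's inequality and \eqref{comp} yield $(\fint_B|V_u-V_v|^2)^{1/2}\le CFA^\gamma$. We combine this with Poincar\'e's inequality for $V_v$ on the balls $B_{\theta r}(y)$ and with Theorem \ref{hom}. For $\theta\le1/4$ the result is
\begin{equation}\label{step}
\fint_{B_{r/4}(x)}E(y,\theta r)^q\,dy\le C_1\theta^qE(x,r)^q+C_\theta F(x,r)^qA(x,r)^{\gamma q},
\end{equation}
where $C_1$ depends only on the data.

Fix a small $\ep>0$, and choose $\theta$ with $C_1\theta^q\le\frac12\theta^{q(1-\ep)}$. Let $r_j=\theta^j/8$. From now on the constants may depend on $u,f,\ep$, but not on $j$ or on the parameter $K$. For large $K$ define
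\[
\mathcal G_j=\{x\in B_{1/2}:A(x,2r_i)\le K\text{ for }0\le i\le j\},\qquad\mathcal N_j=\mathcal G_j+B_{r_j},\qquad I_j=\int_{\mathcal N_j}E(x,r_j)^q\,dx .
\]
Then $\mathcal G_0=B_{1/2}$, $I_0\le C$, $\mathcal N_{j+1}+B_{r_j/4}\subset\mathcal N_j$, and $A(\cdot,r_j)\le CK$ on $\mathcal N_j$. Integrating \eqref{step} over $\mathcal N_j$ and using Fubini's theorem, we find
\[
I_{j+1}\le C_1\theta^qI_j+CK^{\gamma q}r_j^q\|f\|_{L^q}^q,\qquad\text{and hence}\qquad I_j\le CK^{\gamma q}r_j^{q(1-\ep)}.
\]

Fix $\gamma'\in(\gamma,1)$, and let $X_j=\{x\in\mathcal G_j:E(x,r_j/2)>K^{\gamma'}r_j^\ep\}$. Note that $E(x,r_j/2)\le CE(y,r_j)$ for $y\in B_{r_j/2}(x)$. A maximal $r_j$-separated subset of $X_j$ therefore has at most
\begin{equation}\label{count}
CK^{-(\gamma'-\gamma)q}\,r_j^{q(1-2\ep)-n}
\end{equation}
points.

Suppose that $x\in B_{1/2}$ lies in no $X_j$. If $x\in\mathcal G_j$, then $E(x,r_i/2)\le K^{\gamma'}r_i^\ep$ for all $i\le j$. Summing the differences of consecutive means gives $A(x,r_j/2)\le CK^{\gamma'}$. Thus $A(x,2r_{j+1})\le CK^{\gamma'}\le K$ when $K$ is large, that is, $x\in\mathcal G_{j+1}$. By induction, $E(x,r_j/2)\le K^{\gamma'}r_j^\ep$ for all $j$. So the means of $V_u$ converge, and $x$ has the required property.

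The exceptional set is thus contained in $\bigcup_jX_j$ for every large $K$. Letting $K\to\infty$ in \eqref{count}, we see that its $d$-dimensional Hausdorff content vanishes for $d>\max\{0,n-q(1-2\ep)\}$. Now let $\ep\to0$. If $q>n$, then \eqref{count} is less than $1$ for small $\ep$ and large $K$, and the exceptional set is empty.
\end{proof}

\begin{lem}\label{sup}
Let $\frac12\le\rho<R\le1$, and let $u$ solve \eqref{E} in $B_R$ with $\|u\|_{L^2(B_R)}\le K$. Then
\begin{equation}\label{en}
\int_{B_\rho}\ph(1+|Du|)\le C(R-\rho)^{-\beta}\big(1+\|f\|_{L^2(B_R)}\big).
\end{equation}
If $n\ge3$ and \textup{(iv)} holds, then also
\begin{equation}\label{supb}
G\Big(1+\sup_{B_\rho}|u|\Big)\le C(R-\rho)^{-\beta}\big(1+\|f\|_{L^2(B_R)}\big).
\end{equation}
Here $C$ depends on the data and on $K$.
\end{lem}

\begin{proof}
For \eqref{en}, test \eqref{E} with $u$ times a cutoff, use \eqref{abs} with $\xi=0$, and iterate.

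For \eqref{supb}, put $d=2n/q_1-2<n-2$. By Theorem \ref{hom} and the Sobolev and H\"older inequalities, the comparison maps satisfy
\[
\fint_{B_{\theta r}}\ph(1+|Dv|)\le C\theta^{-d}\fint_{B_r}\ph(1+|Dv|).
\]
By (iv), there is $\gamma\in(0,1)$ with $\gamma p_0>d$ and $\gamma(p_0-1)\ge n/2-1$. Fix $x\in B_\rho$, and let $r_j=\theta^j(R-\rho)/2$ and $l_j=\Lambda r_j^{-\gamma}$. The small number $\theta$ is chosen below. Define $\Lambda\ge1$ by
\[
G(\Lambda)=C_2(R-\rho)^{-\beta}(1+\|f\|_{L^2}),
\]
with $C_2\ge\theta^{-n}$ and $\beta$ large. We claim that $\fint_{B_{r_j}(x)}\ph(1+|Du|)\le\ph(l_j)$ for all $j$.

For $j=0$ this follows from \eqref{en}, because $G(\Lambda)\le\ph(\Lambda)$. Assume the claim for $j$. Then $(\fint|Du-Dv|^p)^{1/p}\le Cl_j$, since $(s/l_j)^p\le1+\ph(s)/\ph(l_j)$. Moreover,
\[
\theta^{-n}F(x,r_j)\le Cr_j^{1-n/2}G(\Lambda)\le Cr_j^{-\gamma(p_0-1)}G(\Lambda)\le CG(l_j).
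\]
Therefore \eqref{comp} gives, for small $\theta$,
\[
\fint_{B_{r_{j+1}}(x)}\ph(1+|Du|)\le C\theta^{-d}\ph(l_j)+CG(l_j)l_j\le\theta^{-\gamma p_0}\ph(l_j)\le\ph(l_{j+1}).
\]
This proves the claim. By Jensen's and Poincar\'e's inequalities, at Lebesgue points we get
\[
|u(x)|\le Cr_0^{-n/2}K+C\sum_jr_jl_j\le C(R-\rho)^{-n/2}\Lambda,
\]
and \eqref{supb} follows.
\end{proof}

\begin{lem}\label{slice}
Let $u$ be a weak solution of \eqref{P} with $u_t\in L^\infty_\loc(L^q_\loc)$, $q\ge2$. Then, for every $t_0$, the map $u(\cdot,t_0)$ belongs to $W^{1,\ph}_\loc(\Omega)$ and solves \eqref{E} for some $f\in L^q_\loc(\Omega)$.
\end{lem}

\begin{proof}
Work in a ball compactly contained in $\Omega$. Choose $t_k\to t_0$ such that $u_k=u(\cdot,t_k)$ solves \eqref{E} with $f_k=u_t(\cdot,t_k)$ bounded in $L^q$. We have $u_k\to u(\cdot,t_0)$ in $L^2$. By \eqref{en}, the $u_k$ are locally bounded in $W^{1,\ph}$, so they also converge in $L^\ph_\loc$. For a cutoff $\chi$,
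\[
c\int\chi|V_{u_k}-V_{u_j}|^2\le\int\big(\chi|f_k-f_j|+|D\chi||a(Du_k)-a(Du_j)|\big)|u_k-u_j|\longrightarrow0 .
\]
Hence $a(Du_k)\to a(Du(\cdot,t_0))$ in $L^1_\loc$, and we take for $f$ a weak limit of the $f_k$.
\end{proof}

\section{The time derivative}\label{time}

\begin{thm}\label{td}
There is $q_2>2$, depending only on the data, such that $u_t\in L^\infty_\loc(L^{q_2}_\loc)$ whenever \textup{(i)}, \textup{(ii)} or \textup{(iii)} holds.
\end{thm}

\begin{proof}
We work in $Q_2$. In case (ii), all balls are to be replaced by the rescaled domain $\Omega$, and the cutoffs depend only on $t$. For $0<h<1$ put $\tilde u(x,t)=u(x,t-h)$ and
\[
w=\frac{u-\tilde u}h,\qquad J=\frac{a(Du)-a(D\tilde u)}h,\qquad\lambda=1+|Du|+|D\tilde u|,\qquad\omega=\frac{\ph(\lambda)}{\lambda^2}.
\]
Then $w_t=\dive J$, $J\cdot Dw\ge c\omega|Dw|^2$ and $|J|\le C\omega|Dw|$. As in \cite{NS}, it follows that
\[
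J\cdot D(|w|^{q-2}w)\ge(c-C(q-2))X^2\ge\tfrac c2X^2,\qquad X^2:=\omega|w|^{q-2}|Dw|^2,
\]
provided that $2\le q\le q_2$ and $q_2\le\min\{m,4\}$ is close to $2$. Let
\[
Y_q(\rho)=\sup_{-\rho^2<t<0}\int_{B_\rho}|w|^qdx+\int_{Q_\rho}(X^2+Z^2)\,dz,
\]
where $Z$ is defined below in case (i), and $Z=0$ otherwise. The constants in this proof are independent of $h$.

\smallskip\emph{Step 1: the energy inequality.} We show that, for $\frac12\le\rho<R\le\frac32$,
\begin{equation}\label{basic}
Y_q(\rho)\le\frac C{(R-\rho)^2}\int_{Q_R}(1+\omega)|w|^q\,dz ,
\end{equation}
and that in case (ii) the term $\omega$ is absent. In cases (ii) and (iii), use \eqref{chain} with a cutoff $\chi^2$ and
\[
\Gamma(w)=\int_0^{|w|}\Big(\frac s{1+\ep s}\Big)^{q-2}s\,ds .
\]
Absorb the term containing $D\chi$ by Cauchy's inequality, and let $\ep\downarrow0$.

In case (i), put $U=(u,\tilde u)$ and $\mathbf a=(a(Du),a(D\tilde u))$. Let $M\ge1$ be a bound for $|U|$ on the cylinders considered. We have $U_t=\dive\mathbf a$. By \eqref{mono} and the monotonicity of $s\mu(s)$,
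\[
\mathbf a\cdot DU\ge c\omega|DU|^2,\qquad|\mathbf a|\le C\omega|DU| .
\]
The point is that $U$ and $w$ satisfy their structure conditions with the same weight $\omega$. Apply \eqref{chain} to the bounded map $W=(U,w)$, whose flux is $(\mathbf a,J)$, with
\[
\Gamma(U,w)=(1+\kappa M^{-2}|U|^2)|w|^q,\qquad Z^2:=M^{-2}\omega|DU|^2|w|^q .
\]
The mixed second derivatives of $\Gamma$ are at most $C\kappa M^{-1}|w|^{q-1}$. For small $\kappa$, depending only on the data, we therefore have
\begin{gather*}
(\mathbf a,J)\cdot D[\Gamma'(W)]\ge c\kappa Z^2+cX^2-C\kappa XZ\ge c'(X^2+Z^2),\\
|\mathbf a||\partial_U\Gamma|+|J||\partial_w\Gamma|\le C(X+Z)\,\omega^{1/2}|w|^{q/2}.
\end{gather*}
Since $\Gamma\sim|w|^q$, Cauchy's inequality gives \eqref{basic}, with $C$ depending only on the data.

\smallskip\emph{Step 2: removing the weight.} We claim that $Y_q(1)<\infty$ and that, for $\frac12\le\rho<R\le1$,
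\begin{equation}\label{free}
Y_q(\rho)\le\tfrac14Y_q(R)+C(R-\rho)^{-\beta}\int_{Q_R}|w|^q\,dz .
\end{equation}
In case (ii) this is \eqref{basic}. Finiteness holds because $w\in L^m$ for fixed $h$, by \eqref{int}.

In case (i), finiteness is clear. Where $\lambda>C_3M/(R-\rho)$ with $C_3$ large, the term with $\omega$ in \eqref{basic} is at most $Z^2/4$. Hence
\begin{equation}\label{bern}
Y_q(\rho)\le\tfrac14Y_q(R)+\frac C{(R-\rho)^2}\int_{Q_R}\Big(1+\omega\mathbf 1_{\{\lambda\le C_3M/(R-\rho)\}}\Big)|w|^q\,dz .
\end{equation}
As $\omega\le\lambda^{P-2}$, this gives \eqref{free}.

In case (iii) we may assume that $P>2$, since otherwise $\omega\le1$ and $w\in L^m_\loc$. Let $\gamma=1-2/P$ and $g=|w|^{q/2}$. Choose $1<k\le s<\infty$ such that
\[
W^{1,2}\subset L^{2s},\qquad W^{1,4/(4-p)}\subset L^{2k},\qquad\tau:=\frac\gamma{s(1-1/k)}<1-\gamma .
\]
For $n\ge3$, take $\frac1s=1-\frac2n$ and $\frac1k=2-\frac p2-\frac2n$; the last condition then reads $(n-2)P<np$. For $n=2$, take any admissible $k$ and a large $s$. By Theorem \ref{second} and \eqref{mu}, $\omega$ is bounded in $L^{1/\gamma}(L^{s/\gamma})$, and $\omega^{-1}$ is bounded in $L^\infty(L^{2/(2-p)})$. The second bound gives
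\[
\|Dg\|_{L^{4/(4-p)}(B_R)}^2\le C\int_{B_R}\omega|Dg|^2dx,\qquad\text{so}\qquad\int_{-R^2}^0\|g^2\|_{L^k(B_R)}dt\le CY_q(R).
\]
H\"older's inequality, first in $x$ and then in $t$, yields
\[
\int_{Q_R}\omega g^2\le\int_{-R^2}^0\|\omega\|_{L^{s/\gamma}}\|g^2\|_{L^k}^\tau\|g^2\|_{L^1}^{1-\tau}dt
\le CY_q(R)^{\gamma+\tau}\Big(\int_{Q_R}g^2\Big)^{1-\gamma-\tau}.
\]
Young's inequality now gives \eqref{free}. For finiteness, note that $u\in L^\infty_\loc(L^{2s}_\loc)$ by Theorem \ref{second}, and that the conjugate exponent satisfies $(s/\gamma)'<k\le s$. So the right-hand side of \eqref{basic} is finite if $q_2(s/\gamma)'\le2s$, which we may assume.

\smallskip\emph{Step 3: conclusion.} By \eqref{P}, $w=\dive\bar a$, where $\bar a=\fint_{t-h}^ta(Du)\,ds$ is bounded in $L^1$. At points farther than $\sigma$ from $\partial B_R$, write $w=(w-w^\sigma)+\dive\bar a^\sigma$. On the remaining strip, use the Cauchy--Schwarz inequality. With \eqref{int}, this gives for small $\sigma$
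\[
\|w\|_{L^1(Q_R)}\le C\sigma^{1/2}Y_2(R)^{1/2}+C\sigma^{-1}.
\]
Choosing $\sigma=c(1+Y_2(R))^{-1/3}$ and using \eqref{int} again, we obtain
\begin{equation}\label{low}
\int_{Q_R}|w|^2\le C(1+Y_2(R))^{1-\vartheta}.
\end{equation}
By \eqref{free} and iteration, $Y_2(3/4)\le C$. Since $q\le4$, the function $|w|^{q/2}$ is then bounded in $L^1(Q_{3/4})$. So \eqref{int} gives $\int_{Q_R}|w|^q\le CY_q(R)^{1-\vartheta}$ for $R\le3/4$. A second iteration yields $Y_q(1/2)\le C$, and we let $h\to0$.
\end{proof}

Case (iv) reduces to case (i). For boundary value problems with $p_0=p_1\ge2$ and $p_0>n-2$, continuity of $u$ is classical; see \cite{BF}. The next theorem is local.

\begin{thm}\label{bdd}
If $n\ge3$ and \textup{(iv)} holds, then every weak solution is locally bounded.
\end{thm}

\begin{proof}
\emph{Step 1: an a priori bound.} Assume in addition that $u_t\in L^\infty_\loc(L^2_\loc)$. Then $u$ is locally bounded, by \eqref{supb}. We show that $M(r)=1+\sup_{Q_r}|u|$ satisfies $M(1/2)\le C$, where $C$ depends only on the data, on $\int_{Q_2}\ph(1+|Du|)$ and on $\sup_t\|u\|_{L^2(B_2)}$.

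Let $\frac12\le r<r'\le1$, and let $r<r_1<r_2<r'$ be equally spaced. For small $h$, inequality \eqref{bern} holds for $r_1\le\rho<R\le r_2$, with $q=2$ and $M=2M(r')$. Put
\[
\Lambda=G(M(r'))^{\frac{P-2}{P-1}}\ge1 .
\]
Since $G(\lambda)\le\lambda^{P-1}$, we have $\omega=G(\lambda)/\lambda\le G(\lambda)^{(P-2)/(P-1)}$. On the set appearing in \eqref{bern}, it follows that $\omega\le C(R-\rho)^{2-P}\Lambda$, and so
\[
\omega\le C(R-\rho)^{4-2P}\min\{\omega,\Lambda^2/\omega\}.
\]
By \eqref{bern}, \eqref{low} and iteration,
\[
Y_2(r_1)\le C(r'-r)^{-\beta}\Big(1+\int_{Q_1}\min\{\omega,\Lambda^2/\omega\}|w|^2\,dz\Big).
\]
As $h\to0$, we have $w\to u_t$ in $L^2(Q_1)$, and $\omega\to\mu(2|Du|)$ in measure. The weight in the integral is bounded by $\Lambda$. By \eqref{ut} and Theorem \ref{second}, the limit of the integral is at most $C\Lambda^2\int_{Q_1}|DV_u|^2\le C\Lambda^2$. Hence $\|u_t(\cdot,t)\|_{L^2(B_{r_1})}\le C(r'-r)^{-\beta}\Lambda$ for a.e.\ $t\in(-r_1^2,0)$. Now \eqref{supb} gives
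\[
G(M(r))\le C(r'-r)^{-\beta}G(M(r'))^{\frac{P-2}{P-1}}.
\]
The exponent is less than one, so $M(1/2)\le C$ by iteration.

\smallskip\emph{Step 2: approximation.} After scaling, $Q=B_3\times(-9,9)\Subset\Omega_T$. Let $g=u_\sigma$. We construct a solution $v$ of \eqref{P} in $Q$, equal to $g$ on the parabolic boundary, with $v_t\in L^\infty(L^2)$.

Use Galerkin approximations $v^k=g+y^k$, with $y^k(\cdot,-9)=0$ and with a basis of $C_c^\infty(B_3)$ functions whose span is dense in $W_0^{1,\ph}(B_3)$. Testing with $y^k$ bounds $\int_Q\ph(1+|Dv^k|)$. Differentiating the Galerkin system in time and testing with $y^k_t$ gives
\[
\frac d{dt}\|y^k_t\|_{L^2}^2\le C\int\mu(|Dv^k|)|Dg_t|^2dx+2\|g_{tt}\|_{L^2}\|y^k_t\|_{L^2}.
\]
At the initial time, $\|y_t^k\|_{L^2}\le\|\dive a(Dg)-g_t\|_{L^2}$. So $v^k_t$ is bounded in $L^\infty(L^2)$ for fixed $\sigma$. Minty's monotonicity argument \cite[Chapter 2]{Lions} produces $v$ in the limit.

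Next, $g_t=\dive(a(Du))_\sigma$, and $\mathcal R_\sigma=a(Dg)-(a(Du))_\sigma\to0$ in $L^{\ph^*}(Q)$. Testing the system for $v-g$ with $v-g$, we get
\[
\sup_t\|v-g\|_{L^2}^2+\int_Q|V_v-V_g|^2\le C\|\mathcal R_\sigma\|_{L^{\ph^*}}\|Dv-Dg\|_{L^\ph}\le o(1)\Big(1+\int_Q|V_v-V_g|^2\Big).
\]
Thus, as $\sigma\to0$, $v\to u$ in $L^\infty(L^2)$ and $\int_Q\ph(1+|Dv|)$ stays bounded. Step 1 bounds $v$ on $Q_{1/2}$ uniformly in $\sigma$, so $u$ is bounded there.
\end{proof}

\section{Partial regularity}\label{final}

\begin{proof}[Proof of Theorem \ref{T1}]
The functions $Du$, $a(Du)$ and $a(Du)\cdot Du$ are integrable. At their common Lebesgue points with respect to the cylinders $Q_r(z_0)$, we have $H(z_0,r,Du(z_0))\to0$. By Theorem \ref{crit}, such points do not lie in $\Sigma$, so $|\Sigma|=0$. The same limit holds at every $z_0\notin\Sigma$, and Theorem \ref{crit} then gives the H\"older continuity for every $\alpha<1$.
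\end{proof}

Under Assumption \ref{A2}, Theorem \ref{crit} and \eqref{mean} also recover the inclusion $\Sigma\subset\Sigma_1\cup\Sigma_2$ of \cite[Theorem 1.1]{FILV}.

\begin{proof}[Proof of Theorem \ref{T2}\textup{(a)}]
Fix $z_0=(x_0,t_0)$, and set
\[
\xi_r(t)=Du^r(x_0,t),\qquad E_r(t)^2=r^{2-n}\int_{B_r(x_0)}|DV_u|^2dx,\qquad\ep_r^2=r+r^{-n}\int_{Q_r(z_0)}|DV_u|^2dz .
\]
Then $\int_{t_0-r^2}^{t_0}E_r^2\,dt\le r^2\ep_r^2$. Let $\rho\in\{r,r/2\}$. By \eqref{mean} and Poincar\'e's inequality, for a.e.\ $t$,
\begin{equation}\label{osc}
\fint_{B_r(x_0)}|V_u-V(\xi_\rho(t))|^2dx\le CE_r(t)^2 .
\end{equation}
By \eqref{P}, $\xi_\rho$ is absolutely continuous. If $\ep_r\le1$, then \eqref{young} with $s=\ep_r$ gives
\begin{equation}\label{ode}
|\xi_\rho'|\le\frac C{r^2}\fint_{B_r(x_0)}|a(Du)-a(\xi_\rho)|\,dx\le\frac C{r^2}\Big(\frac{E_r^2}{\ep_r}+\mu(|\xi_\rho|)\ep_r\Big).
\end{equation}

\emph{Claim 1: if $\ep_r\to0$ and $|\xi_r(t_0)|\le M$ along some sequence $r\to0$, then $z_0\notin\Sigma$.} By \eqref{ode} and continuity, $|\xi_r(t)-\xi_r(t_0)|\le C_M\ep_r$ on $(t_0-r^2,t_0)$ once $\ep_r$ is small. By \eqref{osc}, $H(z_0,r,\xi_r(t_0))\le C_M\ep_r^2$, and Theorem \ref{crit} applies.

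\emph{Claim 2: if $\ep_r$ is small in terms of the data, then}
\[
|\xi_{r/2}(t_0)-\xi_r(t_0)|\le C\ep_r(1+|\xi_r(t_0)|).
\]
Put $\lambda=1+|\xi_r(t_0)|$ and $\mu_0=\ph(\lambda)/\lambda^2$. In the spirit of intrinsic scaling \cite{DB}, consider the interval $I=(t_0-r^2/(1+\mu_0),t_0]$. Suppose that $\xi_\rho$ is within $\lambda/4$ of $\xi_r(t_0)$ at some time in $I$. As long as it stays within $\lambda/2$, we have $\mu(|\xi_\rho|)\sim\mu_0$. So \eqref{ode} and continuity show that its oscillation on $I$ is at most $C\ep_r$. This applies to $\xi_r$.

Choose $t_1\in I$ at which \eqref{osc} holds and $E_r(t_1)^2\le(1+\mu_0)\ep_r^2\le2\ph(\lambda)\ep_r^2$. Then
\[
|V(\xi_{r/2}(t_1))-V(\xi_r(t_1))|^2\le C\ph(\lambda)\ep_r^2 .
\]
By \eqref{mono}, this implies $|\xi_{r/2}(t_1)-\xi_r(t_1)|\le C\ep_r\lambda$ when $\ep_r$ is small. Hence the oscillation bound applies to $\xi_{r/2}$ too, and Claim 2 follows.

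If $\sum_j\ep_{2^{-j}}<\infty$, then Claim 2 shows that $\xi_{2^{-j}}(t_0)$ is bounded, and Claim 1 gives $z_0\notin\Sigma$. Therefore, for each $\ep\in(0,1)$,
\[
\Sigma\subset\Big\{z_0:\limsup_{r\to0}r^{-n-\ep}\int_{Q_r(z_0)}|DV_u|^2dz>0\Big\}.
\]
By Theorem \ref{second} and Vitali's covering lemma, this set has parabolic dimension at most $n+\ep$. So $\dim_{\mathcal P}\Sigma\le n$.

Finally, fix $t_0$ and $\Omega'\Subset\Omega''\Subset\Omega$. Theorem \ref{second} and the continuity of $u$ in $L^2$ give $Du(\cdot,t_0)\in L^2_\loc$. Hence $\xi_r(t_0)$ converges for a.e.\ $x_0$. Moreover,
\[
\int_{\Omega'}\ep_r^2\,dx_0\le Cr+C\int_{t_0-r^2}^{t_0}\int_{\Omega''}|DV_u|^2\,dz\longrightarrow0 .
\]
So, along a subsequence, $\ep_r\to0$ for a.e.\ $x_0\in\Omega'$. By Claim 1, $\Sigma(t_0)$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(b)}]
Let $q=2+\delta=\min\{q_1,q_2\}$. Condition (iii) always holds for $n=2$, so Theorems \ref{td} and \ref{bdd} give $u_t\in L^\infty_\loc(L^q_\loc)$ in all four cases. Fix $t_0$ and $\Omega'\Subset\Omega$.

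By Lemma \ref{slice}, Theorem \ref{leb} applies to $u(\cdot,t_0)$. So for all $x_0$ outside a set of dimension at most $n-q$, there is $\xi$ with $\fint_{B_r(x_0)}|V_u(\cdot,t_0)-V(\xi)|^2\to0$. By \eqref{Y}, \eqref{mono} and the Sobolev--Poincar\'e inequality, there are affine maps $\ell_r$ with $D\ell_r=\xi$ and
\begin{equation}\label{f1}
\fint_{B_r(x_0)}\Big|\frac{u(x,t_0)-\ell_r(x)}r\Big|^2dx\longrightarrow0 .
\end{equation}

Next fix $\ep\in(0,\delta)$. The $L^\infty(L^q)$ bound shows that, for small $r$, the set of $x_0\in\Omega'$ where
\[
r^q\fint_{Q_r(x_0,t_0)}|u_t|^qdz>r^\ep
\]
contains at most $Cr^{q-\ep-n}$ points that are $2r$-separated. Hence the points belonging to these sets for infinitely many dyadic $r$ form a set of dimension at most $n-q+\ep$. This set is empty if $n=2$. At all other points, along dyadic radii,
\begin{equation}\label{f2}
\sup_{t_0-r^2<t<t_0}\fint_{B_r(x_0)}\Big|\frac{u(x,t)-u(x,t_0)}r\Big|^2dx\le r^2\fint_{Q_r(x_0,t_0)}|u_t|^2dz\longrightarrow0 .
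\end{equation}

Where both \eqref{f1} and \eqref{f2} hold, $S((x_0,t_0),r,\ell_r)\to0$ along dyadic radii, and Theorem \ref{crit} gives $x_0\notin\Sigma(t_0)$. Letting $\ep\to0$ and exhausting $\Omega$, we conclude that $\dim\Sigma(t_0)\le n-2-\delta$.
\end{proof}

\end{document}
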